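# A complete algorithm for computing rational recursion operators of nonlinear PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Direct methods for recursion operators start from a guess for the rank and for the nonlocal terms, so a failed search proves nothing. We remove both guesses for scaling invariant polynomial evolution systems of order at least two with an invertible linear part.

The main result is a formula for the nonlocal part. The number of nonlocal variables of any rational recursion operator equals the rank of a constant matrix, read off from the terms of degree at most two in the dependent variables. This bounds the nonlocal part in advance and makes rationality a finite set of linear conditions.

The resulting algorithm finds every rational recursion operator of a given rank, and decides whether an invertible one of nonzero rank exists at all. Examples show that no fixed number of nested integrals covers all systems, and that for some systems no finite number does.

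## 1. Introduction

Many integrable PDEs are recognized through a recursion operator, which sends symmetries to symmetries. The model is the Korteweg–de Vries (KdV) equation $u_t=u_{3x}+6uu_x$ with the operator [16]
$$R=D^2+4u+2u_xD^{-1},$$
where $D$ is the total $x$-derivative. This operator is *weakly nonlocal* [12]: its integral terms have the form $aD^{-1}b$.

Baldwin and Hereman [1] turned this pattern into an algorithm. The user chooses a gap between symmetries, which fixes the rank. The integral terms are assembled from local symmetries and conserved densities, and the coefficients are found by linear algebra. If only the zero solution appears, the gap may be wrong, the integral terms may be wrong, or there may be no operator.

The second possibility does occur. Some recursion operators contain nested integrals or inverses of other differential operators [3, 10]. The natural class is that of *rational* operators [4], which act through linear systems of nonlocal variables as in the work of Guthrie [8] and Marvan [13]. Scaling does not make this class finite dimensional. Since $D^{-1}$ has negative weight, an operator of fixed rank can involve arbitrarily many integrations.

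We show that the defining equation supplies the missing bound. The paper provides

1. an exact formula and an a priori bound for the number of nonlocal variables;
2. a finite linear system whose solutions are exactly the rational recursion operators of a given rank;
3. a decision procedure for the existence of an invertible rational recursion operator of nonzero rank.

To our knowledge, no earlier method is complete for this class.

Section 2 fixes the setting. The theorems and the algorithm are stated in Section 3, illustrated in Section 4, and proved in Section 5. Section 6 compares them with other methods. Section 7 treats systems on which the ansatz of [1] fails for every gap, and Section 8 lists what remains open.

## 2. Scaling Invariance, Rational Operators, and Symbols

### 2.1 Scaling invariant systems

Let $\mathcal A$ be the ring of complex differential polynomials in $u_1,\dots,u_M$, and let $\mathbb F$ be its field of fractions. *Degree* always means degree in the $u_i$ and their derivatives. We consider systems $\mathbf u_t=\mathbf F$ with $\mathbf F\in\mathcal A^M$ under two hypotheses.

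* **(H1)** The $u_i$ have positive rational weights $w_i$, and $D$ has weight 1. Each $F_i$ is homogeneous of weight $w_i+n$, where $n\ge2$ is an integer.
* **(H2)** The linear part of $\mathbf F$ is $\Lambda(D)\mathbf u$, with $\Lambda(1)$ invertible.

Put $w=\min w_i$, $\delta=\max|w_i-w_j|$ and $\mathbf w=\operatorname{diag}(w_i)$. Since $\Lambda(\eta)=\eta^{n}\eta^{\mathbf w}\Lambda(1)\eta^{-\mathbf w}$, the eigenvalues of $\Lambda(\eta)$ are $\lambda\eta^n$, where $\lambda\neq0$ runs over those of $\Lambda(1)$. Jordan blocks are allowed.

A *recursion operator* is an $M\times M$ matrix $R$ over $\mathcal A((D^{-1}))$ that satisfies the defining equation of [1],
$$D_tR=\mathbf F'R-R\,\mathbf F'. \tag{1}$$
Here $\mathbf F'$ is the Fréchet derivative, and $D_t$ acts on the coefficients of $R$ through the system. The operator has *rank* $r$ if $R_{ij}$ is homogeneous of weight $r+w_i-w_j$. Matrix and tensor ranks are denoted by $\operatorname{rk}$.

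### 2.2 Rational operators

An operator is *rational* if its entries lie in the skew field of fractions of $\mathbb F[D]$. Rational operators are closed under sums, products and inverses. By passing to companion matrices, they are the operators with a *realization*
$$R=R_++A(D-U)^{-1}B, \tag{2}$$
where $R_+$ is a differential operator and $A,U,B$ are matrices over $\mathbb F$. Thus $R\phi=R_+\phi+A\mathbf y$, with nonlocal variables defined by $\mathbf y_x=U\mathbf y+B\phi$.

Let $N(R)$ be the least possible size of $U$. Weakly nonlocal operators have a realization with $U=0$, and nested integrals have one with $U$ strictly triangular.

### 2.3 Symbols

We use the Gel'fand–Dikii symbolic calculus [7, 14, 15, 17]. For a finite index set $S$, take frequencies $\xi_j$ and amplitudes $a_j\in\mathbb C^M$, and put $\xi_T=\sum_{j\in T}\xi_j$ for $T\subseteq S$.

Substitute $\mathbf u=\sum_{j\in S}a_je^{\xi_jx}$ into $f\in\mathcal A$ and keep the part linear in every $a_j$. The result is $\hat f(S)e^{\xi_Sx}$. Likewise, the operator $fD^j$ has the symbol $\hat f(S)\eta^j$. The rules are
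$$\widehat{fh}(S)=\sum_{T\subseteq S}\hat f(S\setminus T)\hat h(T),\qquad \widehat{Df}(S)=\xi_S\hat f(S),\qquad \widehat{D_tf}(S)=\sum_{\emptyset\ne T\subseteq S}\hat f(S/T),$$
$$\widehat{PR}(S;\eta)=\sum_{T\subseteq S}\hat P(S\setminus T;\eta+\xi_T)\,\hat R(T;\eta).$$
In $\hat f(S/T)$ the arguments in $T$ are merged into one, with frequency $\xi_T$ and amplitude $\hat{\mathbf F}(T)$.

These rules also make sense for symmetric symbols that are rational in the frequencies and have components in infinitely many degrees. Such symbols form a commutative differential ring $\mathcal B\supset\mathcal A$. We write $\mathcal B[x]$ for symbols that are also polynomial in $x$ in each degree. On these, $D=\xi_S+\partial_x$. Rational functions of $\eta$ are identified with their expansions at $\eta=\infty$.

Let $\hat R_k$ be the symbol of $R$ with $|S|=k$. In degree zero, (1) says that the *free part* $C(\eta)=\hat R_0$ commutes with $\Lambda(\eta)$. In degree $k\geq1$ it reads
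$$\Omega_k\hat R_k=\text{terms linear in }\hat R_0,\dots,\hat R_{k-1}, \tag{3}$$
where
$$\Omega_kX=\Lambda(\eta+\xi_S)X-X\Lambda(\eta)-\sum_{j\in S}X|_{a_j\mapsto\Lambda(\xi_j)a_j}.$$
The $M^{k+2}$ eigenvalues of $\Omega_k$ are the nonzero polynomials
$$\omega=\lambda(\eta+\xi_S)^n-\lambda'\eta^n-\sum_{j\in S}\lambda_j\xi_j^n, \tag{4}$$
where $\lambda,\lambda',\lambda_j$ are eigenvalues of $\Lambda(1)$.

Hence every $C$ of rank $r$ that commutes with $\Lambda(\eta)$ determines a unique formal solution $R_C$ with rational symbols. Every recursion operator of rank $r$ is of this form, and $R_CR_{C'}=R_{CC'}$.

We call $R_C$ *invertible* if $\det C\ne0$. If such an $R_C$ has coefficients in $\mathcal A$, so does its inverse, by the Neumann series and the positivity of the weights.

A symbol $\hat R_k$ is *tame* if its denominator is a product of factors $\eta+\xi_T$ with $T\subseteq S$, where $T=\emptyset$ is allowed. If $\hat R_0,\dots,\hat R_k$ are tame, their sum $R^{(k)}$ is an operator over $\mathcal A((D^{-1}))$. By the positivity of the weights, this holds for $k=\infty$ as well.

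### 2.4 The kernel and its core

A tame symbol has a unique partial fraction expansion
$$\hat R(S;\eta)=\text{polynomial in }\eta+\sum_{T\subseteq S}\sum_{j\ge0}\frac{\kappa_j(S\setminus T,T)}{(\eta+\xi_T)^{j+1}}.$$
Define the *kernel* of $R$ by
$$K(S',S'')=\sum_j\kappa_j(S',S'')\frac{(x-y)^j}{j!}.$$
For example, $aD^{-j-1}b$ has the kernel $a\otimes b\,(x-y)^j/j!$.

The *core* $K^\flat$ is the part of $K$ with $|S'|\le1$ and $|S''|\le1$. It depends only on $\hat R_0,\hat R_1,\hat R_2$. Let $\operatorname{rk}K^\flat$ be the least number of terms in a representation
$$K^\flat=\sum_\alpha\phi_\alpha\otimes\psi_\alpha,$$
with $\phi_\alpha\in\mathcal B[x]^M$ and $\psi_\alpha\in\mathcal B[y]^M$ of degree at most one.

The component $K(\{1\},\{2\})$ can have poles only on $\xi_1=0$, $\xi_2=0$ and $\xi_1=\xi_2$. A finite sum of products cannot have the last of these. So $\operatorname{rk}K^\flat$ is finite exactly when that pole is absent. In that case $K^\flat$ is a Laurent polynomial, and $\operatorname{rk}K^\flat$ is the rank of its constant matrix of coefficients.

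## 3. Algorithm for Computing Rational Recursion Operators

Throughout, (H1) and (H2) hold and $C$ has rank $r$.

**Theorem 1 (the nonlocal part).** *The formal solution $R=R_C$ is a rational recursion operator if and only if all its symbols are tame and $\operatorname{rk}K^\flat$ is finite. In that case*
$$N(R)=\operatorname{rk}K^\flat\le N_*:=M^2e\,(|r|+\delta+6e),\qquad e=\lceil\max(0,\delta-r)\rceil+M^3+M^4,$$
*and $R$ has a realization (2) of size $N(R)$ with $A,U,B$ over $\mathcal A$.*

The bound involves neither the order $n$ nor the coefficients of the system.

**Theorem 2 (a finite test).** *Suppose that $\hat R_1,\hat R_2$ are tame and $\operatorname{rk}K^\flat\le N$, with $N\ge1$. Put $\sigma=|r|+\delta+1$ and*
$$\ell=\Big\lceil \frac{N(\sigma+2N)}{w}\Big\rceil,\qquad m=\lceil 4MN+\ell+n+\sigma\rceil,\qquad k_*=\Big\lceil\frac{(N+1)(\sigma+N+m)}{w}\Big\rceil+2 .$$
*If $\hat R_k$ is tame for all $k\le k_*$, then $R_C$ is a rational recursion operator.*

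The test shrinks drastically once one invertible operator is known. We say that $C$ passes the *quadratic test* if the following conditions hold.

* **(Q1)** $\hat R_1$ is tame.
* **(Q2)** $\hat R_2$ has no pole on $\xi_1+\xi_2=0$.
* **(Q3)** The coefficients of the principal part of $\hat R_2$ at $\eta=-\xi_2$ have no pole on $\xi_1=\xi_2$.

Let $\mathbb K$ be the field generated over $\mathbb Q$ by the roots $\rho$ of the polynomials $\lambda\rho^n-\lambda'-\lambda''(\rho-1)^n$, where $\lambda,\lambda',\lambda''$ are eigenvalues of $\Lambda(1)$. Let $g$ be the number of roots of unity in $\mathbb K$.

**Theorem 3 (all ranks).** *Suppose that the system has an invertible rational recursion operator of nonzero rank. Then:*

*(a) In every rank, $R_C$ is a rational recursion operator if and only if $C$ passes the quadratic test.*

*(b) Some invertible rational recursion operator has rank $g$.*

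For systems with algebraic coefficients, the theorems give the following algorithm.

*Step 1. List the free parts.* Write $C_{ij}=X_{ij}\eta^{r+w_i-w_j}$, keeping only integer exponents, and impose $[\Lambda(\eta),C]=0$. There are at most $M^2$ unknowns.

*Step 2. Bound the nonlocal part.* Compute $\hat R_1$ and $\hat R_2$ from (3), and impose tameness and (Q3). Take for $N$ any positive bound on the ranks of the remaining cores, for instance $\lceil N_*\rceil$.

*Step 3. Determine the unknown coefficients.* Impose tameness of $\hat R_k$ for $k\le k_*$. Like those of Step 2, these conditions are linear in $X$. Their solutions are exactly the rational recursion operators of rank $r$.

*Step 4. Build the operators.* For each basis solution, formula (7) below gives every row as a fraction of differential operators.

*Step 5. Decide existence.* If no rank is prescribed, run Steps 1–4 with $r=g$. An invertible rational recursion operator of nonzero rank exists if and only if $\det C$ is not identically zero on the solution space.

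## 4. Examples

For a scalar equation with $\Lambda=\eta^n$ and $C=\eta^r$, the first nonlinear terms give
$$\Omega_k\hat R_k=\big((\eta+\xi_S)^r-\eta^r\big)\widehat{F'}_k .$$

### 4.1 The Korteweg–de Vries equation

Here $\rho\in\{0,1\}$, so $g=2$. We find
$$\hat R_1=\frac{2\big((\eta+\xi)^r-\eta^r\big)}{\xi\eta}.$$
For $r=2$ this is $4+2\xi/\eta$, the symbol of $4u+2u_xD^{-1}$. The core is $2u_x\otimes1$, and $N(R)=1$.

### 4.2 The Kaup–Kupershmidt equation

Consider $u_t=F=u_{5x}+10uu_{3x}+25u_xu_{2x}+20u^2u_x$. Since
$$\rho^5-1-(\rho-1)^5=5\rho(\rho-1)(\rho^2-\rho+1),$$
we have $g=6$. The symbol
$$\hat R_1=\frac{(2\xi^2+3\xi\eta+2\eta^2)\big((\eta+\xi)^r-\eta^r\big)}{\xi\eta\,(\xi^2+\xi\eta+\eta^2)}$$
is tame only if $6$ divides $r$. So the rank that [1] infers from the pattern of symmetries is forced.

The operator of rank 6 in [1] has the integral terms $2u_xD^{-1}(4u^2+u_{2x})+2FD^{-1}$. Its core is $2u_x\otimes u_{2x}+2u_{5x}\otimes1$, which has two terms, as Theorem 1 requires.

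### 4.3 The Calogero–Degasperis–Ibragimov–Shabat equation

The equation $u_t=u_{3x}+3u^2u_{2x}+9uu_x^2+3u^4u_x$ has a rational recursion operator of rank 2 that is not weakly nonlocal [3]. Here $\hat R_1=0$ and
$$\hat R_2=\frac{2\big((\eta+\xi_1+\xi_2)^2+\xi_1\xi_2+\xi_1\eta+\xi_2\eta\big)(2\eta+\xi_1+\xi_2)}{(\eta+\xi_1)(\eta+\xi_2)}.$$
The residue at $\eta=-\xi_2$ is $2(\xi_1^2-\xi_2^2)$, so $K^\flat=2(u_{2x}\otimes u-u\otimes u_{2x})$. Theorem 1 gives $N(R)=2$. This matches the two inverses $D^{-1}$ and $(D+2u^2)^{-1}$ in the formula of [3].

## 5. Key Arguments

### 5.1 The Hankel matrix

Write $R=R_++\sum_{b\ge0}t_bD^{-b-1}$, and let $\operatorname{res}R=t_0$. The *Hankel matrix* $H$ of $R$ has the blocks
$$H_{ab}=\operatorname{res}(D^aRD^b),\qquad a,b\ge0 .$$
They satisfy $H_{0b}=t_b$ and $DH_{ab}=H_{a+1,b}-H_{a,b+1}$. The next lemma is the differential form of a classical fact from realization theory [9].

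**Lemma 4.** *$R$ is rational if and only if $\operatorname{rk}H$ is finite over $\mathbb F$, and then $N(R)=\operatorname{rk}H$. If $N(R)\le N$, the first $N$ block columns span all columns, and likewise for rows. In particular, $t_0=\dots=t_{N-1}=0$ implies $R=R_+$.*

*Proof.* A realization gives $H_{ab}=A_aB_b$, where $A_0=A$, $A_{a+1}=DA_a+A_aU$ and $B_b=(U-D)^b(B)$. Hence $\operatorname{rk}H\le N(R)$.

Conversely, let $\mathcal V$ be the $\mathbb F$-span of the columns. For a column $h=(h_a)_{a\geq0}$ put $\nabla h=(Dh_a-h_{a+1})_{a\geq0}$. Then $\nabla(fh)=f\nabla h+(Df)h$, and $-\nabla$ sends each block column of $H$ to the next.

Let $E$ be a matrix whose columns form a basis of $\mathcal V$, and let $A$ be its top block. Define $U$ and $B$ by $\nabla(E\mathbf y)=E(D-U)\mathbf y$ and $H_{\bullet0}=EB$. Then $t_b=A(U-D)^b(B)$, so (2) holds with $U$ of size $\operatorname{rk}H$.

The spans of the initial block columns grow strictly until one of them is $\nabla$-stable, and that one equals $\mathcal V$. The argument for rows is symmetric. ∎

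Fixing a rank loses nothing. The homogeneous components of a recursion operator are recursion operators. Their ranks are bounded above, because each is determined by its free part. Vanishing of minors passes to the top component, so the top component of a rational operator is rational. By subtraction, every component is.

### 5.2 Polynomial realizations

The following lemma is an analogue of Fatou's lemma on rational power series with integer coefficients [6]. It does not use (1).

**Lemma 5.** *A homogeneous rational operator with coefficients in $\mathcal A$ has a realization of size $N(R)$ with $A,U,B$ over $\mathcal A$, in which the constant term $U_0$ of $U$ is nilpotent.*

*Proof.* Let $N=N(R)$, and let $\mathcal M$ consist of the elements of $\mathcal V$ whose entries all lie in $\mathcal A$. This is a graded $\mathcal A$-module. It contains the columns of $H$ and is stable under $\nabla$, which raises weights by one. It suffices to show that $\mathcal M$ has a homogeneous basis, for that basis can then serve as $E$ in Lemma 4.

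Choose a nonzero $N\times N$ minor $\Delta$ of $H$. The entries in its rows are coordinates $\mathbf y$ on $\mathcal V$. By Cramer's rule, every other entry equals $f(\mathbf y)/\Delta$ for a linear form $f$ over $\mathcal A$. Thus
$$\mathcal M=\{\mathbf y\in\mathcal A^N:\ \Delta\text{ divides } f(\mathbf y)\text{ for all these } f\}.$$
For each prime factor $q$ of $\Delta$, the forms span a finitely generated module over the discrete valuation ring $\mathcal A_{(q)}$. So finitely many forms define $\mathcal M$. They and $\Delta$ involve finitely many variables, which generate a Noetherian ring over which $\mathcal A$ is free. Hence $\mathcal M$ is finitely presented.

Take irredundant homogeneous generators of $\mathcal M$, with a finite homogeneous relation matrix $\Pi$. Its entries have no constant term. The map $\nabla$ lifts to the free module on the generators and preserves the relations. Hence $D\Pi=U'\Pi+\Pi U''$ for some matrices $U',U''$ over $\mathcal A$. The entries of $\Pi$ therefore generate a proper, finitely generated, $D$-stable ideal $I$.

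Suppose $I\ne0$. Let $\mathcal A'$ be a polynomial ring in finitely many of the variables that contains generators of $I$. Choose $f\ne0$ of least degree in $I\cap\mathcal A'$. It is nonconstant; let $l$ be its differential order.

For large $j$, expand $D^jf\in I$ in the variables outside $\mathcal A'$. The coefficient of $u_{i,(l+j)x}$ is $\partial f/\partial u_{i,lx}$. Since $I=(I\cap\mathcal A')\mathcal A$, these coefficients lie in $I\cap\mathcal A'$. One of them is nonzero and has smaller degree than $f$, a contradiction. So $\Pi=0$, and $\mathcal M$ is free. ∎

### 5.3 The core determines the kernel

Let $L=D_t-\mathbf F'$ act on $\mathcal B[x]^M$, and let $L^*=D_t+\mathbf F'^{\dagger}$ act on $\mathcal B[y]^M$, where $\dagger$ is the formal adjoint. The rules of Section 2.3 translate as follows.

* Composition with a differential operator $P$ on the left applies $P$ to the first slot of the kernel.
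* Composition with $P$ on the right applies $P^\dagger$ to the second slot.
* $D_t$ acts on both slots by Leibniz's rule.
* The residue is obtained by setting $y=x$ and multiplying the two slots.

For the first two rules it is enough to check multiplication operators, which is immediate, and $P=D$. The latter follows from $\eta+\xi_S=(\eta+\xi_T)+\xi_{S\setminus T}$ and $\eta=(\eta+\xi_T)-\xi_T$. Thus (1) implies
$$(L\otimes1+1\otimes L^*)K=0. \tag{5}$$

**Lemma 6.** *Let $2\le k\le\infty$. Suppose that the symbols of $R_C$ are tame up to degree $k$ and that $\operatorname{rk}K^\flat=N<\infty$. Then no $(N+1)\times(N+1)$ minor of the Hankel matrix of $R^{(k)}$ contains a term of degree at most $k$.*

*Proof.* The kernel is defined, and (5) holds, up to total degree $k$. The operators $L$ and $L^*$ do not lower degrees, so they act modulo degree two.

Write $K^\flat=\sum_{\alpha=1}^N\phi_\alpha\otimes\psi_\alpha$. By minimality, both families are linearly independent over $\mathbb C$. Equation (5) then gives a constant matrix $\Gamma$ such that, modulo degree two,
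$$L\phi_\alpha=\sum_\beta\phi_\beta\Gamma_{\beta\alpha},\qquad L^*\psi_\beta=-\sum_\alpha\Gamma_{\beta\alpha}\psi_\alpha. \tag{6}$$

Let $L_0$ and $L_0^*$ be the degree preserving parts of $L$ and $L^*$. Up to terms that lower the power of $x$ or $y$, they act on symbols with $|S|=p$ as matrices with the eigenvalues
$$\sum_{j\in S}\lambda_j\xi_j^n-\lambda\,\xi_S^n\qquad\text{and}\qquad\sum_{j\in S}\lambda_j\xi_j^n+\lambda(-\xi_S)^n .$$
For $p\ge2$ these forms contain mixed terms, because $n\ge2$ and $\lambda\ne0$. So they are nonconstant, and they differ from the eigenvalues of $\pm\Gamma$. Hence $\phi_\alpha$ and $\psi_\alpha$ extend uniquely, degree by degree, to exact solutions of (6).

With these extensions, $\tilde K=\sum_\alpha\phi_\alpha\otimes\psi_\alpha$ solves (5) and has the same core as $K$. Suppose that $K-\tilde K$ has a nonzero component of total degree at most $k$. Take one of least total degree, with bidegree $(p,q)$. Then $p\ge2$ or $q\ge2$, and the component is annihilated by $L_0\otimes1+1\otimes L_0^*$.

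Each eigenvalue of this operator is a sum of two forms of degree $n$ in disjoint variables, and at least one of the two is nonzero. So the operator is injective, a contradiction.

Therefore, modulo terms of degree greater than $k$,
$$H_{ab}\equiv\sum_{\alpha=1}^N(D^a\phi_\alpha)\big((-D)^b\psi_\alpha\big)^{\mathsf T}\Big|_{y=x}.$$
The right side is a product of matrices of inner size $N$ over the commutative ring $\mathcal B[x]$. Its minors of size $N+1$ vanish. ∎

### 5.4 Proof of Theorem 1

If all symbols are tame and $\operatorname{rk}K^\flat$ is finite, Lemma 6 with $k=\infty$ and Lemma 4 show that $R$ is rational, with $N(R)\le\operatorname{rk}K^\flat$.

Conversely, let $R$ be a rational recursion operator, and take the realization of Lemma 5. Solve $DY=UY-YU_0$ over $\mathcal B$, with constant term $I$. This is possible because $\xi_S-\operatorname{ad}U_0$ is invertible in every positive degree. Then $D-U=Y(D-U_0)Y^{-1}$, so
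$$R=R_++\sum_{j\ge0}AY\,U_0^jD^{-j-1}\,Y^{-1}B,$$
and the sum is finite.

The poles of the symbols in $\eta$ therefore lie at the points $-\xi_T$. Their expansions at infinity have polynomial coefficients, so the symbols are tame. The kernel is $AYe^{U_0x}\otimes e^{-U_0y}Y^{-1}B$, a sum of $N(R)$ products. Hence $\operatorname{rk}K^\flat\le N(R)$, and equality follows.

It remains to prove the bound. The pole of $C$ at $\eta=0$ has order at most $\max(0,\delta-r)$. On the hyperplane $\eta+\xi_T=0$, the form (4) satisfies
$$\partial_\eta\omega=n\big(\lambda\xi_{S\setminus T}^{\,n-1}-\lambda'(-\xi_T)^{n-1}\big)\ne0,$$
so it vanishes there at most simply. By (3) and Cramer's rule, the poles of $\hat R_0,\hat R_1,\hat R_2$ have order at most $e$.

The coefficients $\kappa_j$ of the core thus have $j<e$, and poles of order at most $2e$ on $\xi_1=0$ and $\xi_2=0$. Their entries are homogeneous Laurent polynomials of total exponent at most $r+\delta+e$. So the frequency in the first slot occurs with exponents between $-2e$ and $r+\delta+3e$. Counting the monomials in the first slot gives
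$$\operatorname{rk}K^\flat\le Me+M^2e\,(|r|+\delta+5e+1)\le N_* .\qquad∎$$

### 5.5 Proof of Theorem 2

Put $\bar R=R^{(k_*)}$. We construct a rational operator close to $\bar R$ and show that it equals $R_C$.

*Step 1. Build the fraction.* The entries of the Hankel block $H_{ab}$ of $\bar R$ have weight at most $\sigma+a+b$. A minor of size $N+1$ with $a\le N$ and $b\le m$ therefore has degree at most $k_*$. By Lemma 6 it vanishes.

So for each $i$, the $i$-th rows of the block rows $a=0,\dots,N$ are linearly dependent on the columns with $b\le m$. A homogeneous dependence defines a scalar operator $P_i=\sum_{a\le N}p_aD^a\neq0$ with
$$P_i\bar R_{i\bullet}=(P_i\bar R_{i\bullet})_++O(D^{-m-2}).$$
Define $\tilde R$ row by row:
$$\tilde R_{i\bullet}=P_i^{-1}(P_i\bar R_{i\bullet})_+ . \tag{7}$$
Then $\tilde R$ has rank $r$, and $\tilde R-\bar R=O(D^{-m-2})$. Each row needs at most $N$ nonlocal variables, so $N(\tilde R)\le MN$.

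*Step 2. Show that the coefficients are polynomial.* Consider one entry of $\tilde R$ that is not a differential operator. Let its Hankel matrix have rank $d\le N$ and columns $h_0,h_1,\dots$. The Hankel entries with $a+b\le m$ agree with those of $\bar R$, so they lie in $\mathcal A$.

By Lemma 4, the first $d$ rows are coordinates on the column space, and the leading $d\times d$ minor $\Delta$ is nonzero. Its degree is at most $\ell$.

Fix a prime $q$ of $\mathcal A$, and let $\mathcal N_b$ be the $\mathcal A_{(q)}$-span of $h_0,\dots,h_b$. Since $m\ge2N+\ell$, in our coordinates
$$\mathcal N_{d-1}\subseteq\dots\subseteq\mathcal N_{d+\ell}\subseteq\mathcal A_{(q)}^d .$$
The first module has colength $\operatorname{ord}_q\Delta\le\ell$, so two consecutive modules coincide. That module is $\nabla$-stable, and it therefore contains every $h_b$. Hence all $t_b$ lie in $\mathcal A_{(q)}$. As $q$ was arbitrary, they lie in $\mathcal A$.

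*Step 3. Verify the defining equation.* Put $\mathcal D(R)=D_tR-[\mathbf F',R]$. All terms of $\mathcal D(\bar R)$ have degree greater than $k_*$, and its entries have weight at most $r+n+\delta$. So $\mathcal D(\bar R)=O(D^{-4MN-1})$. Since $\mathbf F'$ has order at most $n+\delta$, the choice of $m$ gives the same estimate for $\mathcal D(\tilde R)$.

Differentiating (2) gives a realization of $D_t\tilde R$ of twice the size, with matrix $\left(\begin{smallmatrix}U&D_tU\\0&U\end{smallmatrix}\right)$. Composition with a differential operator does not increase the size. Hence $N(\mathcal D(\tilde R))\le4MN$, and Lemma 4 gives $\mathcal D(\tilde R)=0$.

Thus $\tilde R$ is a rational recursion operator of rank $r$. Its free part agrees with $C$ up to $O(\eta^{-m-2})$. All exponents in both free parts exceed $-\sigma\geq-m$, so the two are equal. Hence $\tilde R=R_C$. ∎

### 5.6 Proof of Theorem 3

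Let $\mathcal T$ be an invertible rational recursion operator of nonzero rank. After replacing it by a power, its rank $s$ is a positive integer. Its free part is $C_{\mathcal T}=\eta^s\eta^{\mathbf w}X_{\mathcal T}\eta^{-\mathbf w}$, with eigenvalues $c_i\eta^s$ and $c_i\ne0$. Write $\eta'=\eta+\xi_S$.

**(a)** By Theorem 1, rational recursion operators pass the quadratic test. For the converse, let $\mathcal E_r$ be the finite dimensional space of free parts of rank $r$ that pass it.

The test is preserved by products. Indeed, the degree two symbol of a product consists of terms of two kinds. The first are degree two symbols multiplied by Laurent polynomials in $\eta$ or $\eta'$. The second are products of two tame symbols of degree one, and each of these has a pole on at most one of $\eta+\xi_1=0$ and $\eta+\xi_2=0$. Neither kind violates (Q2) or (Q3). So $C\mapsto C^\sharp=C_{\mathcal T}CC_{\mathcal T}^{-1}$ maps $\mathcal E_r$ to itself.

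Let $k\ge2$, and assume that the symbols of degree less than $k$ are tame for all $C\in\mathcal E_r$. By (3), any pole of $\hat R_k$ that is not tame lies on an irreducible component $Z$ of some hypersurface $\omega=0$. We exclude such a pole in two cases.

*Case 1: $\eta'/\eta$ is a constant $\rho$ on $Z$.* Then $Z$ is the hyperplane $\eta'=\rho\eta$, and on it $\sum\lambda_j\xi_j^n=(\lambda\rho^n-\lambda')\eta^n$. If $\rho\ne1$, this makes $\sum\lambda_j\xi_j^n$ a multiple of $\xi_S^n$, which is impossible for $k\ge2$. If $\rho=1$, the sum must vanish on $\xi_S=0$. This forces $k=2$, and (Q2) excludes the pole.

*Case 2: $\eta'/\eta$ is not constant on $Z$.* The identity $\mathcal TR_C=R_{C^\sharp}\mathcal T$ shows that
$$C_{\mathcal T}(\eta')\,\hat R_{C,k}-\hat R_{C^\sharp,k}\,C_{\mathcal T}(\eta)$$
is tame. Choose a basis of $\mathcal E_r$ in which $\sharp$ is triangular, and use induction along this basis. If $c$ is the diagonal entry at the basis element $C$, then
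$$C_{\mathcal T}(\eta')\hat R_{C,k}-c\,\hat R_{C,k}C_{\mathcal T}(\eta)$$
is regular along $Z$. The linear map applied here to $\hat R_{C,k}$ has eigenvalues $c_i\eta'^s-cc_j\eta^s$. None vanishes identically on $Z$, so $\hat R_{C,k}$ is regular along $Z$.

By induction, all symbols are tame. Condition (Q3) makes $\operatorname{rk}K^\flat$ finite, and Theorem 1 applies.

**(b)** For an integer $r$, write $C=\eta^r\eta^{\mathbf w}X\eta^{-\mathbf w}$. The matrix $X$ ranges over an algebra $\mathcal Z$ that does not depend on $r$. By (3),
$$\hat R(S;\eta)=\sum_{T\subseteq S}(\eta+\xi_T)^r\,\Phi_T(X),$$
where $\Phi_T$ is linear in $X$, rational in the frequencies and $\eta$, and independent of $r$.

We claim that for large $r$ the quadratic test is a fixed family of linear equations in $X$, whose coefficients are polynomials in $r$ and in powers $\zeta^r$ with $\zeta\in\mathbb K^\times$.

* For (Q1), set $\eta=1$ and expand at $\xi=\rho-1$, with $\rho\ne0$. The bases $\zeta$ are $1$ and $\rho$.
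* For (Q2), set $\eta=1$ and $\xi_1=a$, and expand at $\xi_2=-a$. Here $a$ runs over all but finitely many rational numbers. The bases are $1$ and $1\pm a$.
* For (Q3), set $\xi_2=1$, and expand first at $\eta=-1$ and then at $\xi_1=1$. The terms with $|T|=1$ contribute nothing for large $r$. The other bases are $\pm1$.

Fix a large multiple $r$ of $g$. At this $r$, finitely many of the equations suffice. Let $\boldsymbol\zeta=(\zeta_1,\dots,\zeta_p)$ be their bases. Let $\mathcal G$ be the Zariski closure of the cyclic group generated by $(s,\boldsymbol\zeta^s,X_{\mathcal T})$ in $\mathbb C\times(\mathbb C^\times)^p\times\mathcal Z^\times$. All large powers of $\mathcal T$ satisfy the equations, so the equations hold on $\mathcal G$.

The projection of $\mathcal G$ to $\mathbb C\times(\mathbb C^\times)^p$ is a closed subgroup. By the Jordan decomposition it equals $\mathbb C\times\mathcal H$, where $\mathcal H$ is the common kernel of the characters $\chi$ with $\chi(\boldsymbol\zeta)^s=1$. Each such $\chi(\boldsymbol\zeta)$ is a root of unity in $\mathbb K$, so $\chi(\boldsymbol\zeta)^r=1$.

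Hence $(r,\boldsymbol\zeta^r,X)\in\mathcal G$ for some invertible $X$. This $X$ passes the quadratic test at rank $r$, and by (a) it gives an invertible rational recursion operator. The same holds at rank $r+g$. The quotient of the two operators has rank $g$. ∎

## 6. Other Methods

The algorithm of [1] searches a finite dimensional space of weakly nonlocal operators. The covering method of Krasil'shchik, Verbovetsky and Vitolo [11] admits more general operators, but the nonlocal variables have to be selected first. Even weakly nonlocal parts can be long, as the nineteen terms found by Caso-Huerta [5] show. Theorem 1 gives the number of nonlocal variables before the operator is constructed.

The recurrence (3) is that of the perturbative symmetry approach of Mikhailov and Novikov [14, 15]. There it gives an infinite sequence of conditions for a formal series to have local coefficients. Such a series need not be rational. Tameness and the rank of the core are the additional criteria supplied here.

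The number $N(R)$ is the state space counterpart of the singular degree of Carpentier, De Sole and Kac [4], who estimate it for a given rational expression. Carpentier [3] and Sergyeyev [18] give conditions under which a given operator generates local commuting symmetries. All three works start from a known operator.

Several ideas in the proofs have precedents. The use of nonresonance of the dispersion law goes back to Zakharov and Schulman [19]. The proof of Theorem 3(a) is modelled on the implicit function theorem of Sanders and Wang [17] for symmetries. The role of roots of unity is familiar from [2, 17].

## 7. Additional Examples

### 7.1 Systems that need $d$ nested integrals

Let $J$ be a nilpotent Jordan block of size $d\ge2$, with cyclic vector $\mathbf b$. Consider
$$\mathbf u_t=(I+J)\mathbf u_{2x}+v^2\mathbf b,\qquad v_t=v_{2x}, \tag{8}$$
with all weights equal to 2. This extends the diffusion system in the appendix of [1].

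Let $\Theta=-J/2+\cdots$ be the nilpotent polynomial in $J$ with $2\Theta(I-\Theta)=-J$. Put $\zeta=\eta/(\eta+\xi)$. Then
$$(I+J)(\eta+\xi)^2-\eta^2-\xi^2=2(\eta+\xi)^2(\zeta-\Theta)(1-\Theta-\zeta).$$

Let $C=\eta^rX$. The diagonal blocks of $X$ are a polynomial $X_{uu}$ in $J$ and a scalar $\kappa$. By (3), the component of $\hat R_1$ with input $v$, amplitude $v$ and output $\mathbf u$ is
$$(\eta+\xi)^{r-2}(\zeta-\Theta)^{-1}(1-\Theta-\zeta)^{-1}(X_{uu}-\kappa\zeta^r)\,\mathbf b .$$
Regularity at $\xi=0$, that is at $\zeta=1$, forces $X_{uu}=\kappa(1-\Theta)^r$. If $\kappa=0$, then $\operatorname{rk}X\le2<d+1$. So invertibility requires $\kappa\ne0$.

For $r\ne0$, the quotient $((1-\Theta)^r-\zeta^r)/(1-\Theta-\zeta)$ equals $\zeta^{\min(r,0)}$ times a power series in $\zeta$ with invertible constant term. Moreover, $(\zeta-\Theta)^{-1}=\sum_{j<d}\Theta^j\zeta^{-j-1}$. So $\hat R_1$ has a pole of order at least $d$ on $\eta=0$.

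Consequently, **no invertible recursion operator of (8) of nonzero rank is a sum of terms with fewer than $d$ factors $D^{-1}$.**

For $r=1$ and block diagonal $X$, all other components of $\hat R_1$ vanish, as do all higher symbols. We obtain
$$R=\begin{pmatrix}(I-\Theta)D&\ \sum_{j=0}^{d-1}\Theta^j\mathbf b\,D^j\circ vD^{-j-1}\\[2pt]0&D\end{pmatrix},$$
so $d$ integrations are enough.

### 7.2 A system for which nested integrals never suffice

Start from $\theta_t=\theta_{2x}$ and $\varphi_t=\varphi_{2x}+\theta\theta_{3x}$. The variables $v=\theta_x/\theta$ and $u=\varphi/\theta^2$ satisfy
$$u_t=u_{2x}+4vu_x+2v^2u+h,\qquad v_t=v_{2x}+2vv_x, \tag{9}$$
where $h=\theta_{3x}/\theta=v_{2x}+3vv_x+v^3$. Hypotheses (H1) and (H2) hold, with both weights equal to 1.

The system has a polynomial symmetry of every order $j\geq1$. It is induced by $\theta_\tau=\theta_{jx}$ and $\varphi_\tau=\varphi_{jx}+G$, where $G$ is quadratic in $\theta$ with the polynomial symbol
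$$\frac{(\xi_1^3+\xi_2^3)\big((\xi_1+\xi_2)^j-\xi_1^j-\xi_2^j\big)}{2\xi_1\xi_2}.$$

In the variables $(\varphi,\theta)$, equation (3) gives an upper triangular recursion operator. Its diagonal entries are $D$, and its corner entry is $\frac12(\theta D^2+\theta_{3x}D^{-1})$. We transfer it using $\delta\theta=\theta D^{-1}\delta v$ and $\delta\varphi=\theta^2(\delta u+2uD^{-1}\delta v)$. The result is
$$R=\begin{pmatrix}D+2v&\ \Big(2u_x+2uv+\tfrac12(D+v)^2+\tfrac12h\,(D+v)^{-1}\Big)D^{-1}\\[2pt]0&D(D+v)D^{-1}\end{pmatrix}.$$

Every recursion operator of (9) of rank $r$ is a multiple of $R^r$. Indeed, the free parts of rank $r$ are spanned by that of $R^r$ and by $\eta^r\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For the latter, the corner entry of $\hat R_1$ with amplitude $v$ is
$$\frac{(\eta+\xi)^{r+1}-2\eta^{r+1}}{\xi\eta},$$
which has a pole on $\xi=0$.

Now suppose that $R^r$, with $r\ne0$, is built from differential polynomials and finitely many factors $D^{\pm1}$. For $r>0$, the corner entry of the $r$-th power in the variables $(\varphi,\theta)$ has the integral term $\frac12\theta_{(r+2)x}D^{-1}$. Hence
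$$(R^r)_{12}\,D=\text{differential operator}+\frac{\theta_{(r+2)x}}{2\theta}\,(D+v)^{-1}.$$
For $r<0$, we have $(R^r)_{22}=D(D+v)^rD^{-1}$. In both cases, $(D+v)^{-1}$ would have a realization over $\mathbb F$ with $U$ strictly triangular.

By the proof of Lemma 4, the space $(\mathcal V,\nabla)$ of an operator is a subquotient of $(\mathbb F^N,D-U)$ for any realization. For $(D+v)^{-1}$ this space is $(\mathbb F,D+v)$. If $U$ is strictly triangular, every one dimensional subquotient is isomorphic to $(\mathbb F,D)$. So $Df+vf=0$ would have a nonzero solution in $\mathbb F$. This is impossible, since $D$ raises the differential order of every nonconstant function.

Thus **the only recursion operators of (9) built from differential polynomials and $D^{\pm1}$ are the constants.** The ansatz of [1] fails for every gap, and so does every extension of it by nested integrals. The algorithm of Section 3 returns $R$ at rank 1.

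## 8. Conclusions and Future Work

Under (H1) and (H2), the search for rational recursion operators with polynomial coefficients needs no ansatz, no list of symmetries and no conserved densities. The terms of degree at most two fix the number of nonlocal variables. Finitely many linear conditions in at most $M^2$ unknowns select the operators, and a negative answer is a proof of nonexistence.

The hypotheses exclude some inputs accepted by the package of [1]:

* first order systems;
* systems with a singular linear part, such as the Drinfel'd–Sokolov–Wilson system;
* systems with weighted parameters;
* operators that depend explicitly on $x$ or $t$.

In the first two cases the forms used in Lemma 6 can vanish in high degrees, so a new argument is needed.

As in [1], a recursion operator here means a solution of (1). Whether its iterates produce local symmetries is a separate question [3, 18].

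The algorithm has not been implemented, and all examples were worked by hand. The bounds $N_*$ and $k_*$ are generous, and sharpening them would be the first step towards practical software.

## References

1. D.E. Baldwin and W. Hereman, A symbolic algorithm for computing recursion operators of nonlinear PDEs, arXiv:0905.2499.
2. F. Beukers, J.A. Sanders and J.P. Wang, On integrability of systems of evolution equations, J. Differential Equations 172 (2001).
3. S. Carpentier, A sufficient condition for a rational differential operator to generate an integrable system, arXiv:1605.03472.
4. S. Carpentier, A. De Sole and V.G. Kac, Singular degree of a rational matrix pseudodifferential operator, arXiv:1308.2647.
5. M. Caso-Huerta, Bi-Hamiltonian structure and conserved quantities of the Yajima–Oikawa–Newell system, arXiv:2611.14404.
6. P. Fatou, Séries trigonométriques et séries de Taylor, Acta Math. 30 (1906).
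7. I.M. Gel'fand and L.A. Dikii, Asymptotic behaviour of the resolvent of Sturm–Liouville equations and the algebra of the Korteweg–de Vries equations, Russian Math. Surveys 30 (1975).
8. G.A. Guthrie, Recursion operators and non-local symmetries, Proc. R. Soc. Lond. A 446 (1994).
9. B.L. Ho and R.E. Kalman, Effective construction of linear state-variable models from input/output functions, Regelungstechnik 14 (1966).
10. A. Karasu-Kalkanlı, A. Karasu and S.Yu. Sakovich, A strange recursion operator for a new integrable system of coupled Korteweg–de Vries equations, Acta Appl. Math. 83 (2004).
11. I. Krasil'shchik, A. Verbovetsky and R. Vitolo, A unified approach to computation of integrable structures, arXiv:1110.4560.
12. A.Ya. Maltsev and S.P. Novikov, On the local systems Hamiltonian in the weakly non-local Poisson brackets, Physica D 156 (2001).
13. M. Marvan, Another look on recursion operators, in Differential Geometry and Applications (Brno, 1995), Masaryk University, 1996.
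14. A.V. Mikhailov and V.S. Novikov, Perturbative symmetry approach, J. Phys. A 35 (2002).
15. A.V. Mikhailov, V.S. Novikov and J.P. Wang, Symbolic representation and classification of integrable systems, arXiv:0712.1972.
16. P.J. Olver, Evolution equations possessing infinitely many symmetries, J. Math. Phys. 18 (1977).
17. J.A. Sanders and J.P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations 147 (1998).
18. A. Sergyeyev, Why nonlocal recursion operators produce local symmetries: new results and applications, arXiv:nlin/0410049.
19. V.E. Zakharov and E.I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D 1 (1980).
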